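# IV estimation of causal hazard ratios under a logistic first stage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instrumental variable estimators of the population causal hazard ratio that allow arbitrary effect heterogeneity assume that the instrument and the unmeasured confounders act additively on the probability of treatment. This rules out logistic regression, the usual model for a binary treatment. We show that with a continuous instrument, additivity on the logit scale identifies the marginal structural Cox model, for both point and time-varying treatments. The instrument may have an arbitrarily small range, and the confounder distribution is unrestricted. For confounding of bounded strength, we determine the minimax rate of estimation up to a logarithmic factor and attain it with a closed-form estimator. With a new instrument at each visit, the rate is $n^{-\beta/2}$, where $\beta$ is a product over visits of harmonic measures in an explicit ellipse. We also show that a single baseline instrument with a persistent effect identifies the hazard ratio for sustained treatment, with a minimax exponent that does not depend on the number of visits.

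***Keywords:*** Analytic continuation; Cox model; Marginal structural model; Minimax rate; Time-varying treatment; Unmeasured confounding

## 1 Introduction

The marginal structural Cox model (Hernán et al., 2000) is a standard way to summarize the effect of a treatment on a censored failure time. Its parameters compare the hazards that would be seen if the whole population followed different treatment regimes. They are usually estimated by inverse probability weighting, which is biased when some confounders are unmeasured.

An instrumental variable alone does not remove this difficulty, as in general it only bounds population effects (Balke and Pearl, 1997). Building on Wang and Tchetgen Tchetgen (2018), Wang et al. (2023) identified the causal hazard ratio by assuming that the instrument and the unmeasured confounders do not interact on the additive scale in the treatment model. The approach has since been extended to time-varying treatments (Cui et al., 2023; Michael et al., 2024) and to general instruments (Chen et al., 2025). It places no restriction on how confounders modify the treatment effect. However, additivity typically fails in a logistic treatment model unless there is no unmeasured confounding (Wang et al., 2023, Remark 3). This leaves open whether an instrument can recover population effects under the treatment model that analysts use most often, and how accurately.

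In this paper, we answer both questions for continuous instruments. We assume no interaction on the logit scale, and leave the effect of the instrument and the distribution of the confounder unspecified. We show that the counterfactual survival distributions are then identified, for any number of treatment decisions. Suppose further that the confounder changes the odds of treatment by at most a factor $\Gamma$, as in the sensitivity model of Rosenbaum (2002). We prove that the outcome distribution in each treatment group is then an analytic function of the propensity score $p$ on the ellipse

$$|p|+|1-p|<\frac{\Gamma+1}{\Gamma-1},$$

whatever the confounder distribution. Conversely, we show how to reproduce functions analytic on any larger ellipse by mixing binary confounders. These two facts give matching upper and lower bounds on the rate of estimation. The rate is polynomial in the sample size, and it approaches $n^{-1/2}$ as the range of the propensity score widens. With a new instrument at each visit, the exponents of the visits multiply. With one persistent baseline instrument, the exponent does not deteriorate with the number of visits.

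Our assumptions differ from those in other work on effects beyond the compliers. Chernozhukov and Hansen (2005) and Chernozhukov et al. (2024) restrict the dependence between selection and the potential outcomes. Yao and Yin (2026) use proxy variables, and Robins (1994) restricts effect modification through a structural nested model. Liu et al. (2020) use a logistic model for treatment given the instrument and the untreated outcome, and Liu et al. (2025) use a multiplicative first stage. Both target the effect on the treated. Olivas-Martinez and Tchetgen Tchetgen (2026) combine a discrete instrument with a bound on confounding and obtain sharp bounds on the average effect.

Our arguments draw on several known ideas. Extrapolation in the propensity score is central to work on marginal treatment effects (Heckman and Vytlacil, 2005; Brinch et al., 2017). Analyticity has replaced large support conditions in other identification problems (Fox et al., 2012; Arellano and Bonhomme, 2017). Harmonic measure is known to govern the stability of analytic continuation (Trefethen, 2020), and related extremal problems yield minimax rates in Polyanskiy and Wu (2019). A recent preprint (arXiv:2612.45279) obtains a rate of this type for the average treatment effect when covariate overlap fails and analyticity is assumed. Here we assume no smoothness of the outcome model. Both the analyticity and its exact domain follow from the first stage.

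## 2 Background

### 2.1 Framework and notation

Consider a study with $J\ge1$ visits. Visit $j$ takes place at time $j-1$, and follow-up ends at time $J$. Let $Y>0$ be the observed time and $\Delta$ the event indicator. A subject attends visit $j$ if $Y>j-1$. At that visit we record covariates $L_j$, an instrument $Z_j$ and a binary treatment $D_j$, in this order. Write $X=L_1$, and let overbars denote histories. Let $H_j$ be everything observed before $Z_j$, including attendance at visit $j$. The propensity score is

$$P_j=p_j(H_j,Z_j)=\Pr(D_j=1\mid H_j,Z_j).$$

All variables take values in Euclidean spaces.

For a regime $\bar d\in\{0,1\}^J$, let $T(\bar d)$ and $C(\bar d)\le J$ be the potential failure and censoring times. Let $O(\bar d)=(Y(\bar d),\Delta(\bar d))$ be the corresponding censored outcome, and $Q_{\bar d}$ its distribution. We assume consistency: $(Y,\Delta)=O(\bar d)$ if $D_j=d_j$ at every visit attended.

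The marginal structural Cox model for the hazard of $T(\bar d)$ is

$$\lambda_{\bar d}(t)=\lambda_{\bar0}(t)\exp\{\psi(\bar d_j)\},\qquad j-1<t\le j. \tag{1}$$

We fix $\bar d^*\ne\bar0$ and study $\psi=\psi(\bar d^*)$. Earlier coefficients are covered by ending follow-up earlier. When $J=1$, (1) is the model of Wang et al. (2023).

Let $U_j$ be a real variable summarizing the influence of all unmeasured factors on the decision at visit $j$. It may depend arbitrarily on these factors and on $H_j$. Let $\mathcal R_j(\bar d)$ be the event that the subject attends visit $j$ and $\bar D_{j-1}=\bar d_{j-1}$. We make the following assumptions for $\bar d\in\{\bar d^*,\bar0\}$ and each $j$.

**Assumption 1** (Independence and exclusion). On $\mathcal R_j(\bar d)$, $\;Z_j\perp\!\!\!\perp\{U_j,O(\bar d)\}\mid H_j$.

**Assumption 2** (Instrumental relevance). Almost surely on $\mathcal R_j(\bar d)$, the support of $P_j$ given $H_j$ has an accumulation point in $(0,1)$.

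**Assumption 3** (Independent censoring). $C(\bar d)\perp\!\!\!\perp T(\bar d)$.

Assumption 2 holds if the instrument moves the propensity score over an interval, however short.

For finite signed measures $Q,Q'$, define

$$N(Q,Q')=\iint 1(\delta=1,\ J-1<y\le y')\,dQ(y,\delta)\,dQ'(y',\delta').$$

Under Assumption 3,

$$N(Q_{\bar d},Q_{\bar d'})=\int_{J-1}^J\lambda_{\bar d}(t)\Pr\{Y(\bar d)\ge t\}\Pr\{Y(\bar d')\ge t\}\,dt.$$

We assume that this is positive for the two regimes of interest. Model (1) then gives

$$e^\psi=N(Q_{\bar d^*},Q_{\bar0})\big/N(Q_{\bar0},Q_{\bar d^*}). \tag{2}$$

This is the identity behind Theorem 2 of Wang et al. (2023). It reduces the problem to recovering $Q_{\bar d^*}$ and $Q_{\bar0}$.

### 2.2 Instrumental variable methods

Take $J=1$ and drop the visit index. The additive no-interaction assumption states that $\Pr(D=1\mid X,Z,U)=P+b(X,U)$ for some function $b$. If $U$ accounts for all unmeasured confounding, then for bounded $\phi$,

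$$E\{D\phi(Y,\Delta)\mid X,P=p\}=p\,E\{\phi(O(1))\mid X\}+E\{b(X,U)\phi(O(1))\mid X\}.$$

The counterfactual mean is the slope of a line, so two values of the instrument suffice.

Under a logistic model, changing the instrument changes the treatment probability by $\operatorname{expit}(\kappa'+U)-\operatorname{expit}(\kappa+U)$ for some $\kappa'>\kappa$. This is strictly unimodal in $U$, so it cannot be constant when $U$ takes three or more values. The slope then recovers a weighted average over $U$ with unknown weights, and a different argument is needed.

## 3 Identification and estimation of the causal hazard ratio

### 3.1 Identification of the causal hazard ratio

We replace additivity by the following condition.

**Assumption 4** (No interaction on the logit scale). For an unknown real function $\kappa_j$, on $\mathcal R_j(\bar d)$,

$$\Pr\{D_j=1\mid H_j,Z_j,U_j,O(\bar d)\}=\operatorname{expit}\{\kappa_j(H_j,Z_j)+U_j\}.$$

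This is compatible with every distribution of $U_j$ and every propensity score in $(0,1)$. Only the current instrument is required not to interact with the confounders.

For a distribution $F$ on the real line and $0<p<1$, let $\kappa_F(p)$ solve $\int\operatorname{expit}(\kappa+u)\,dF(u)=p$. Write $p^{(1)}=p$ and $p^{(0)}=1-p$, and put

$$e_1(p,u)=\operatorname{expit}\{\kappa_F(p)+u\},\qquad e_0=1-e_1,\qquad \rho_d(p,u)=e_d(p,u)/p^{(d)}.$$

Take $F$ to be the distribution of $U_j$ given $H_j$. Assumptions 1 and 4 imply that $\kappa_j(H_j,Z_j)=\kappa_F(P_j)$, and that on $\mathcal R_j(\bar d)$,

$$E\{\phi(O(\bar d))\mid H_j,Z_j,D_j=d_j\}=h(P_j),\qquad h(p)=E\{\phi(O(\bar d))\rho_{d_j}(p,U_j)\mid H_j\}. \tag{3}$$

Selection into treatment $d_j$ disappears as $p\to d_j$. This limit may lie far outside the range of the data, but it is determined because $h$ is analytic.

**Theorem 1.** Under Assumptions 1, 2 and 4, $Q_{\bar d^*}$ and $Q_{\bar0}$ are identified. If model (1) and Assumption 3 also hold, then $\psi$ is identified by (2).

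**Remark 1.** The proof only uses that the inverse link increases from 0 to 1 with positive derivative, and has a bounded holomorphic extension to a strip around the real line. Theorem 1 therefore also holds for the probit link, and the link need not be known.

**Remark 2.** Assumption 2 cannot be weakened to ordinary relevance. Even with $J=1$, no covariates and arbitrarily weak confounding, $\psi$ is not identified in general when $P$ takes finitely many values. See Section S1.

### 3.2 A closed-form approximation to the counterfactual distribution

For stable estimation, we bound the strength of confounding.

**Assumption 5** (Bounded confounding). Given $H_j$, the variable $U_j$ lies in an interval of length $\log\Gamma_j$, where $1<\Gamma_j<\infty$.

Assumptions 4 and 5 form Rosenbaum's model, with the instrument included among the measured variables. Define

$$\mathcal E_\Gamma=\left\{p\in\mathbb C:\ |p|+|1-p|<\frac{\Gamma+1}{\Gamma-1}\right\}.$$

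**Theorem 2.** Let $F$ be supported in a closed interval of length $\log\Gamma$. For every $u$ in this interval and $d=0,1$, the function $\rho_d(\cdot,u)$ extends holomorphically to $\mathcal E_\Gamma$. Moreover,

$$\rho_d(d,u)=1,\qquad \int|\rho_d(p,u)|\,dF(u)\le\sqrt2\quad\text{for all }p\in\mathcal E_\Gamma.$$

The domain cannot be enlarged: every non-real boundary point is a branch point for some $F$ with two atoms.

Since neither the domain nor the bound involves $F$, one weight function works for all confounder distributions. To construct it, fix an interval $\mathcal I=[a,b]$ with $0<a<b<1$ over which the propensity score varies. Let $\Phi$ map $\mathcal E_\Gamma\setminus\mathcal I$ conformally onto an annulus $\{1<|z|<\mu\}$, with $\mathcal I$ corresponding to the unit circle and $\Phi(1)>0$. Write $e^{i\vartheta(p)}$ for the limit of $\Phi$ at $p\in\mathcal I$ from the upper half-plane. The harmonic measure of $\mathcal I$ is

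$$\omega(z)=1-\frac{\log|\Phi(z)|}{\log\mu}. \tag{4}$$

It is the harmonic function equal to 1 on $\mathcal I$ and to 0 on the boundary of the ellipse. The values $\omega(0)$ and $\omega(1)$ lie in $(0,1)$ and depend only on $(\Gamma,a,b)$.

For $0<\epsilon<1$, let $K=\lceil\log(1/\epsilon)/\log\mu\rceil$ and define

$$\zeta_{d,\epsilon}(p)=\frac{\Phi(d)^K\sin\{K\vartheta(p)\}}{\pi(d-p)}\,1(p\in\mathcal I). \tag{5}$$

This real function is a kernel of Carleman–Goluzin–Krylov type (Aizenberg, 1993).

**Proposition 1.** There is a constant $C=C(\Gamma,a,b)$ such that, for every $F$ in Theorem 2,

$$\sup_p|\zeta_{d,\epsilon}(p)|\le C\epsilon^{\omega(d)-1},\qquad \int\left|\int_{\mathcal I}\zeta_{d,\epsilon}(p)\rho_d(p,u)\,dp-1\right|dF(u)\le C\epsilon^{\omega(d)}.$$

By (3), averaging the outcome distribution in treatment group $d$ against $\zeta_{d,\epsilon}$ therefore removes the selection at that visit, up to an error of order $\epsilon^{\omega(d)}$ in total variation.

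### 3.3 Estimation

Fix intervals $\mathcal I_j$ as above, and let $\omega_j$ be the harmonic measure for $(\Gamma_j,\mathcal I_j)$. Define

$$\beta=\min\left\{\prod_{j=1}^J\omega_j(d_j^*),\ \prod_{j=1}^J\omega_j(0)\right\}. \tag{6}$$

Let $f_j(z\mid H_j)$ be the density of the instrument. Let $\hat p_j$ and $\hat f_j$ be estimates computed from an independent sample, such as half of the data. Write $\hat P_j=\hat p_j(H_j,Z_j)$. Let $\hat g_j(\cdot\mid H_j)$ be the density on $\mathcal I_j$ of $\hat p_j(H_j,Z)$ when $Z$ is drawn from $\hat f_j(\cdot\mid H_j)$.

Errors at later visits are amplified by the weights at earlier visits, so we tune the kernels backwards. Given $\epsilon$ and a regime $\bar d$, set

$$\epsilon_J=\epsilon,\qquad \epsilon_{j-1}=\epsilon_j^{\,\omega_j(d_j)}. \tag{7}$$

Let $\zeta_j$ be the kernel (5) for $(\Gamma_j,\mathcal I_j,d_j,\epsilon_j)$, and define

$$W_j=\frac{1(D_j=d_j)\,\zeta_j(\hat P_j)}{\hat P_j^{(d_j)}\,\hat g_j(\hat P_j\mid H_j)},\qquad W^{\bar d}=\prod_{j:\,Y>j-1}W_j,$$

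with $W_j=0$ when $\hat P_j\notin\mathcal I_j$. From $n$ independent subjects, indexed by $i$ and $l$, compute

$$\hat N(\bar d,\bar d')=\frac1{n(n-1)}\sum_{i\ne l}W_i^{\bar d}\,W_l^{\bar d'}\,\Delta_i\,1(J-1<Y_i\le Y_l).$$

Our estimator is

$$\hat\psi=\log\,[\hat N(\bar d^*,\bar0)]-\log\,[\hat N(\bar0,\bar d^*)], \tag{8}$$

where $[\,\cdot\,]$ denotes truncation to $[c_0,1]$ for a constant $c_0>0$.

We measure the error in the nuisance estimates by

$$\eta=\sum_{j=1}^J E\left[1(Y>j-1)\left\{|\hat P_j-P_j|+\int|\hat f_j-f_j|(z\mid H_j)\,dz\right\}\right],$$

where the expectation is over a new subject with the estimates held fixed.

**Theorem 3.** Suppose that model (1) and Assumptions 1–5 hold, and let $n^{-1/2}\le\epsilon\le1/2$. Suppose also that

1. each $\hat g_j$ exists and is at least $c_0$ on $\mathcal I_j$;
2. $E(\eta)\le C_0\epsilon$;
3. the numerator and denominator of (2) are at least $c_0$.

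Then $E|\hat\psi-\psi|\le C\epsilon^\beta$, where $C$ depends only on $J$, $c_0$, $C_0$ and the pairs $(\Gamma_j,\mathcal I_j)$.

If $p_j$ and $f_j$ are known, or are estimated at the parametric rate, we may take $\epsilon=n^{-1/2}$ and obtain the rate $n^{-\beta/2}$. Slower nuisance rates still give consistency. Our main result shows that the exponent cannot be improved, even when both functions are known.

Let $\mathcal M$ be the class of distributions that satisfy model (1), Assumptions 1–5 and condition 3 with $c_0=e^{-2J}$, under the following design. The only covariate is $X$, which is uniform on $(0,1)$. Each $Z_j$ is uniform on $\mathcal I_j$ independently of the past, and $P_j=Z_j$.

**Theorem 4.** There are constants $0<c<C<\infty$ such that, for all sufficiently large $n$,

$$c\,n^{-\beta/2}(\log n)^{-5}\ \le\ \inf_{\tilde\psi}\ \sup_{\mathcal M}\ E|\tilde\psi-\psi|\ \le\ C\,n^{-\beta/2},$$

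where the infimum is over all estimators. The upper bound is attained by (8).

**Remark 3.** The same bounds hold for the risk difference $\Pr\{T(\bar d^*)\le J\}-\Pr\{T(\bar0)\le J\}$ when censoring occurs only at time $J$. The upper bound uses weighted means with the same weights. In the lower bound construction, the risk difference is of the same order as $\psi$. Thus (6) is also the minimax exponent for the average treatment effect on a binary outcome.

When the propensity score has full support, the loss relative to the parametric rate is smaller than any power of $n$.

**Corollary 1.** Suppose that model (1), Assumptions 1–5 and condition 3 hold, and that $p_j$ and $f_j$ are known. Suppose that the density of $P_j$ given $H_j$ is bounded away from zero on each compact subinterval of $(0,1)$, uniformly in $H_j$. Then for every $\alpha<1/2$, the intervals can be chosen so that $E|\hat\psi-\psi|=O(n^{-\alpha})$.

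The tails of the propensity score may be arbitrarily thin. In contrast, the rates of estimators based on identification at infinity depend on those tails (Khan and Tamer, 2010).

### 3.4 A single baseline instrument

Often there is only one instrument $Z$, fixed at baseline, such as the distance to a clinic or a randomized copayment. If it keeps acting on treatment decisions, we can still compare the two sustained regimes. Take $\bar d^*=\bar1$, write $O(d)=(Y(d),\Delta(d))$ for $O(d,\ldots,d)$, and let $P=\Pr(D_1=1\mid X,Z)$.

**Assumption 6** (Persistent instrument). For $d=0,1$, there are real variables $\bar U(d)=(U_1(d),\ldots,U_J(d))$ with $Z\perp\!\!\!\perp\{\bar U(d),O(d)\}\mid X$. A subject who has received $d$ at all earlier visits attends visit $j$ if and only if $Y(d)>j-1$. In that case,

$$\Pr\{D_j=1\mid X,Z,\bar U(d),O(d),\bar D_{j-1}\}=\operatorname{expit}\{\kappa(X,Z)+U_j(d)\}.$$

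Here $U_j(d)$ includes the effects of past treatment and of all time-varying factors, whether measured or not.

Let $\mathcal D_d$ be the event that $D_j=d$ at every visit attended. We use (8) with the weights

$$W^{(d,\ldots,d)}=\frac{1(\mathcal D_d)\,\zeta_{d,\epsilon}(\hat P)}{\hat P^{(d)}\,\hat g(\hat P\mid X)},$$

and put $\omega_*=\min\{\omega(0),\omega(1)\}$.

**Theorem 5.** Suppose that model (1) and Assumptions 3 and 6 hold, and that Assumption 2 holds at the first visit.

(a) The parameter $\psi$ is identified.

(b) Suppose that, for each $d$ and given $X$, all the $U_j(d)$ lie in one interval of length $\log\Gamma$. Let $n^{-1/2}\le\epsilon\le1/2$, and let conditions 1–3 of Theorem 3 hold, with the first two imposed only at the first visit. Then

$$E|\hat\psi-\psi|\le C\epsilon^{\omega_*}\{\log(1/\epsilon)\}^{J-1}.$$

(c) Consider the model in (b) with $c_0=e^{-2J}$, with $X$ uniform on $(0,1)$, and with $P=Z$ independent of $X$ and uniform on $\mathcal I$. For large $n$, its minimax risk is at least $c\,n^{-\omega_*/2}(\log n)^{-5}$.

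## 4 Numerical illustration

The exponent has elementary bounds when $\mathcal I$ is centered at $1/2$ and has length $l$. In this case $\omega(0)=\omega(1)=\omega_*$, and

$$1-\frac{\operatorname{arcosh}(1/l)}{\operatorname{arsinh}(B/l)}\ \le\ \omega_*\ \le\ 1-\frac{\operatorname{arcosh}(1/l)}{\operatorname{arcosh}(A/l)},\qquad A=\frac{\Gamma+1}{\Gamma-1},\quad B=\frac{2\sqrt\Gamma}{\Gamma-1}. \tag{9}$$

**Table 1.** The bounds (9) on $\omega_*$, rounded outwards.

| Range of the propensity score | $\Gamma=1.5$ | $\Gamma=2$ | $\Gamma=4$ |
|---|---|---|---|
| $[0.3,0.7]$ | 0.51–0.52 | 0.40–0.43 | 0.18–0.26 |
| $[0.2,0.8]$ | 0.60–0.61 | 0.51–0.53 | 0.28–0.35 |
| $[0.1,0.9]$ | 0.72–0.73 | 0.64–0.66 | 0.46–0.50 |

For example, let $\Gamma=2$ and $\mathcal I=[0.1,0.9]$. The optimal rate for a point treatment is about $n^{-0.33}$. With three visits and a new instrument at each, it is about $n^{-0.14}$. Under Theorem 5 it remains about $n^{-0.33}$ for every fixed number of visits, although $\Gamma$ must then cover all time-varying influences on treatment.

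## 5 Discussion

We have shown that a logistic first stage identifies population causal hazard ratios without restrictions on effect heterogeneity, and we have determined the minimax exponent. Compared with the additive model, this requires a richer instrument and gives a slower rate. Identification needs no bound on the confounder, while our estimator requires an upper bound on each $\Gamma_j$.

Several questions remain. First, we have not determined the power of $\log n$ in the minimax risk. Second, our lower bounds use a continuous covariate on which the confounder distribution may depend arbitrarily. The upper bounds hold without such a covariate, but may then be improvable. Third, the lower bound in Theorem 4 lets $U_j$ depend on earlier instruments, and it concerns the saturated model (1). Restricting either feature may allow a faster rate. Finally, the finite-sample performance of (8) and the choice of $\epsilon$ deserve study.

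---

# Supplementary Material

Throughout, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $n$, $\epsilon$ or the distribution in the model. With $A$ and $B$ as in (9), put

$$R=\frac{\sqrt\Gamma+1}{\sqrt\Gamma-1},\qquad r=\frac1R,\qquad\text{so that}\qquad A=\frac{R+r}2,\quad B=\frac{R-r}2,\quad A^2-B^2=1.$$

In the variable $x=2p-1$, the ellipse $\mathcal E_\Gamma$ has foci $\pm1$ and semi-axes $A$ and $B$.

Let $Q^\theta$ be the distribution of $(\min(S,1),1(S\le1))$ when $S$ is exponential with rate $e^\theta$. Its likelihood ratio with respect to $Q^0$ is $\exp\{\theta\delta-(e^\theta-1)y\}$. Hence, for an absolute constant $C_1\ge1$,

$$|dQ^\theta/dQ^0-1|\le C_1|\theta|\qquad\text{for }|\theta|\le1. \tag{S1}$$

## S1 Proof of Theorem 1 and Remark 2

The function $\operatorname{expit}$ is holomorphic and bounded on $|\operatorname{Im}\kappa|<\pi/2$. For any finite signed measure $\nu$, the function $\kappa\mapsto\int\operatorname{expit}(\kappa+u)\,d\nu(u)$ is therefore real analytic. For $\nu=F$ it has a positive derivative and maps onto $(0,1)$, so $\kappa_F$ is real analytic.

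It follows that $h$ in (3) is real analytic on $(0,1)$. As $p\to d_j$, we have $e_{d_j}(p,u)\to1$ for every $u$. By dominated convergence,

$$\lim_{p\to d_j}h(p)=m_j(H_j),\qquad\text{where } m_j(H_j)=E\{\phi(O(\bar d))\mid H_j\}.$$

Consider two distributions that satisfy the assumptions and give the same observed data distribution. We show by backward induction that their functions $m_j$ agree almost surely on $\mathcal R_j(\bar d)$.

On $\mathcal R_j(\bar d)\cap\{D_j=d_j\}$, let $\tilde m$ equal $m_{j+1}(H_{j+1})$ if the subject attends visit $j+1$, and $\phi(Y,\Delta)$ otherwise. For $j=J$, only the second case occurs. By the induction hypothesis, $\tilde m$ is the same function of the observed data under both distributions. Consistency and iterated expectation give

$$E(\tilde m\mid H_j,Z_j,D_j=d_j)=h(P_j).$$

Since $0<P_j<1$, for almost every history the two functions $h$ agree almost everywhere under the conditional distribution of $P_j$. By continuity they agree on its support. By Assumption 2 and the identity theorem they agree on $(0,1)$, so their limits at $d_j$ agree. This completes the induction. Finally, $\int\phi\,dQ_{\bar d}=E\{m_1(X)\}$ for every bounded $\phi$. ∎

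For Remark 2, let $P$ take the values $p_1,\ldots,p_k$. Let $U$ be uniform on $k+1$ distinct points of $[0,\log\Gamma]$, for any $\Gamma>1$. With $v=e^u$, we have $e_1(p_i,u)=v/(v+s_i)$ for distinct $s_i>0$. A nontrivial linear combination of these functions and the constant 1 is a nonzero rational function of $v$ with at most $k$ zeros. These $k+1$ functions are thus linearly independent on the support of $U$. Hence there is a function $b$ with $E\{b(U)\}=1$ and $E\{b(U)e_1(p_i,U)\}=0$ for all $i$.

Censor everyone at time 1. Given $U$, let $O(0)$ have distribution $Q^0$, and let $O(1)$ have distribution $Q^0+b(U)(Q^\theta-Q^0)$. By (S1), the latter is a probability distribution for small $\theta$. Model (1) holds with $\psi=\theta$, while the observed data distribution does not depend on $\theta$. ∎

## S2 Proof of Theorem 2

After a translation, $|u|\le\frac12\log\Gamma$. Put $t=\tanh(u/2)\in[-r,r]$ and $y=\tanh(\kappa/2)$. The addition formula for $\tanh$ gives

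$$x=2p-1=x_F(y),\qquad x_F(y)=\int\frac{t+y}{1+ty}\,dF.$$

The function $x_F$ is holomorphic on $|y|<R$.

**Inverting $x_F$.** Fix $R'\in(1,R)$, and put $A'=(R'+1/R')/2$ and $B'=(R'-1/R')/2$. For real $\varphi$, define the real linear functional

$$\Lambda_\varphi(x)=\frac{\cos\varphi}{A'}\operatorname{Re}x+\frac{\sin\varphi}{B'}\operatorname{Im}x.$$

Let $y=R'e^{i\varphi}$ and $\tau=R't\in(-1,1)$. The real and imaginary parts of $|1+\tau e^{i\varphi}|^2(t+y)/(1+ty)$ are

$$2A'\tau+\{A'(1+\tau^2)+B'(1-\tau^2)\}\cos\varphi\quad\text{and}\quad\{A'(1-\tau^2)+B'(1+\tau^2)\}\sin\varphi.$$

Consequently,

$$\Lambda_\varphi\left(\frac{t+y}{1+ty}\right)=1+\frac{1-\tau^2}{|1+\tau e^{i\varphi}|^2}\left(\frac{B'}{A'}\cos^2\varphi+\frac{A'}{B'}\sin^2\varphi\right)\ge1.$$

Integrating over $F$ gives $\Lambda_\varphi\{x_F(R'e^{i\varphi})\}\ge1$.

Let $x_0$ lie inside the ellipse $\varphi\mapsto A'\cos\varphi+iB'\sin\varphi$. Then $\Lambda_\varphi(x_0)<1$ for all $\varphi$ by the Cauchy–Schwarz inequality, while $\Lambda_\varphi(A'\cos\varphi+iB'\sin\varphi)=1$. The straight-line homotopy from $\varphi\mapsto x_F(R'e^{i\varphi})$ to this ellipse therefore avoids $x_0$. By the argument principle, $x_F(y)=x_0$ has exactly one solution in $|y|<R'$, and the solution is simple.

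Letting $R'\uparrow R$, we obtain a holomorphic inverse $y(p)$ on $\mathcal E_\Gamma$, with $|y(p)|<R$. By uniqueness, $y(p)=\tanh\{\kappa_F(p)/2\}$ on $(0,1)$, $y(1)=1$ and $y(0)=-1$.

**Bounding $\rho_d$.** With upper signs for $d=1$ and lower signs for $d=0$,

$$e_d(p,u)=\frac{(1\pm t)(1\pm y)}{2(1+ty)},\qquad \rho_d(p,u)=\frac{1\pm t}{1+ty}\bigg/\int\frac{1\pm t}{1+ty}\,dF. \tag{S2}$$

The points $1+ty$ lie on the segment from $1-ry$ to $1+ry$. Since $|ry|<1$, the ratio $(1+ry)/(1-ry)$ has positive real part. The segment thus subtends an angle smaller than $\pi/2$ at the origin. The integrand in (S2) lies in a sector with this opening, so

$$\left|\int\frac{1\pm t}{1+ty}\,dF\right|\ge\cos(\pi/4)\int\left|\frac{1\pm t}{1+ty}\right|dF>0.$$

This proves holomorphy and the bound $\sqrt2$. At $p=d$ we have $y=\pm1$, so $\rho_d=1$.

**Sharpness.** Let $U=\xi\log\Gamma$, where $\xi$ is Bernoulli with mean $w\in(0,1)$. Put $v=2w-1$ and $\nu(x,v)=E\{(2\xi-1)(2D-1)\}$. The table of $(\xi,D)$ has odds ratio $\Gamma$, so

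$$(1+\nu)^2-(x+v)^2=\Gamma\{(1-\nu)^2-(x-v)^2\}.$$

Since $|\nu|\le1<A$, the relevant root is

$$\nu(x,v)=A-\sqrt{\Xi(x,v)},\qquad \Xi(x,v)=(x-Av)^2+B^2(1-v^2). \tag{S3}$$

This is the formula of Plackett (1965). We have $w\,e_1(p,\log\Gamma)=(1+x+v+\nu)/4$, and $\Xi$ has simple zeros at $x=Av\pm iB\sqrt{1-v^2}$. As $v$ varies over $(-1,1)$, these zeros cover all non-real boundary points of the ellipse. ∎

## S3 Proof of Proposition 1

We have $|\Phi(d)|=\mu^{1-\omega(d)}$ and $\epsilon/\mu<\mu^{-K}\le\epsilon$. This gives the first bound.

By uniqueness of the normalized conformal map, $\Phi(\bar z)=\overline{\Phi(z)}$. Hence $\Phi(d)$ is real, and the limit of $\Phi$ on $\mathcal I$ from below is $e^{-i\vartheta}$. The ellipse is an analytic curve, so $\Phi$ and $\Phi^{-1}$ extend across the outer boundaries by Schwarz reflection. The level curves

$$\mathcal C_K=\{z:\omega(z)=\omega(d)/(2K)\},\qquad K\ge1,$$

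therefore have bounded length. They enclose $d$ and $\mathcal I$, and their distance from $d$ is bounded below.

Let $h$ be holomorphic on $\mathcal E_\Gamma$. Apply Cauchy's formula at $d$ to $h(z)\{\Phi(d)/\Phi(z)\}^K$, in the region between $\mathcal C_K$ and a curve surrounding $\mathcal I$. Shrink the inner curve to $\mathcal I$, using boundedness of the integrand. The lower and upper limits of $\Phi^{-K}$ differ by $2i\sin(K\vartheta)$, so

$$h(d)-\int_{\mathcal I}\zeta_{d,\epsilon}(p)h(p)\,dp=\frac1{2\pi i}\oint_{\mathcal C_K}\frac{h(z)}{z-d}\left\{\frac{\Phi(d)}{\Phi(z)}\right\}^K dz.$$

On $\mathcal C_K$, $|\Phi(d)/\Phi(z)|^K=\mu^{-K\omega(d)+\omega(d)/2}$. Thus

$$\left|h(d)-\int_{\mathcal I}\zeta_{d,\epsilon}(p)h(p)\,dp\right|\le C\epsilon^{\omega(d)}\oint_{\mathcal C_K}|h(z)|\,|dz|. \tag{S4}$$

Take $h=\rho_d(\cdot,u)$, integrate over $F$ and apply Theorem 2. ∎

## S4 Proof of Theorem 3

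**Step 1: bias of the weights.** Condition on the sample used for nuisance estimation, and fix $\bar d\in\{\bar d^*,\bar0\}$. Set $W_j=1$ for a visit that is not attended. By Proposition 1, condition 1 and (7),

$$|W_j|\le M_j,\qquad M_j=C\epsilon_{j-1}/\epsilon_j.$$

On $\mathcal R_j(\bar d)$, Assumptions 1 and 4 give

$$E\{W_j\mid H_j,U_j,O(\bar d)\}=\int\frac{\zeta_j\{\hat p_j(z)\}}{\hat p_j(z)^{(d_j)}\,\hat g_j\{\hat p_j(z)\}}\,e_{d_j}\{p_j(z),U_j\}\,f_j(z)\,dz,$$

where dependence on $H_j$ is suppressed.

We make two replacements in this integral. First, replace $p_j(z)$ by $\hat p_j(z)$. The function $e_d(p,u)$ is monotone in $p$, in the same direction for all $u$, so

$$\int|e_d(p,u)-e_d(p',u)|\,dF(u)=|p-p'|.$$

The resulting error in $L^1(F)$ is at most $M_j\int|\hat p_j-p_j|f_j$. Second, replace $f_j$ by $\hat f_j$, with error at most $M_j\int|\hat f_j-f_j|$. The integral then equals $\int_{\mathcal I_j}\zeta_j(p)\rho_{d_j}(p,U_j)\,dp$. Proposition 1 yields

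$$E\Big[1\{\mathcal R_j(\bar d)\}\,\big|E\{W_j\mid H_j,U_j,O(\bar d)\}-1\big|\Big]\le C\epsilon_{j-1}+M_j\eta. \tag{S5}$$

Define the signed measure $\tilde Q_{\bar d}(\cdot)=E[W^{\bar d}1\{(Y,\Delta)\in\cdot\}]$. By consistency, $W^{\bar d}\phi(Y,\Delta)=W^{\bar d}\phi(O(\bar d))$. Also,

$$W^{\bar d}-1=\sum_{j=1}^J\Big(\prod_{i<j}W_i\Big)1\{\mathcal R_j(\bar d)\}(W_j-1).$$

The product in the $j$th term is a function of $H_j$, and is bounded by $C\epsilon_0/\epsilon_{j-1}$. Multiply by $\phi(O(\bar d))$ with $|\phi|\le1$, take expectations and use (S5). In total variation norm,

$$\|\tilde Q_{\bar d}-Q_{\bar d}\|\le C\sum_{j=1}^J\epsilon_0(1+\eta/\epsilon_j)\le C\epsilon^\beta(1+\eta/\epsilon).$$

Here we used $\epsilon_j\ge\epsilon$ and $\epsilon_0\le\epsilon^\beta$. Moreover, $|W^{\bar d}|\le C\epsilon_0/\epsilon\le C\sqrt n\,\epsilon^\beta$.

**Step 2: error of the estimator.** Let $M$ bound both weights, and let $b$ be the sum of $\|\tilde Q_{\bar d}-Q_{\bar d}\|$ over the two regimes.

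Suppose that $b\le1$. The conditional mean of $\hat N(\bar d,\bar d')$ is $N(\tilde Q_{\bar d},\tilde Q_{\bar d'})$, which is within $2b$ of $N(Q_{\bar d},Q_{\bar d'})$. After symmetrization, $\hat N$ is a U-statistic with kernel bounded by $M^2$. The conditional mean of this kernel given one subject is bounded by $2M$, because both signed measures have norm at most 2. Hoeffding's variance formula gives

$$\operatorname{var}(\hat N)\le C(M^2/n+M^4/n^2).$$

The truncated logarithm is Lipschitz with constant $1/c_0$. By condition 3 and (2), the conditional mean of $|\hat\psi-\psi|$ is at most

$$C(b+M/\sqrt n+M^2/n). \tag{S6}$$

This also holds when $b>1$, since $|\hat\psi-\psi|\le2\log(1/c_0)$. Taking expectations and using Step 1 with condition 2 completes the proof. ∎

## S5 Proof of Theorem 4

The upper bound follows from Theorem 3 with $\eta=0$ and $\epsilon=n^{-1/2}$.

For the lower bound, we first show that mixtures of binary confounders can hide a change in the population mean. In the model with $U=\xi\log\Gamma$ from Section S2, let $q(p,w)=\Pr(\xi=1\mid D=1)$.

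**Lemma S1.** For $0<\epsilon\le1/2$, there is a continuous real function $s$ on $[0,1]$ such that

$$G(p)=1+\int_0^1s(w)\{q(p,w)-w\}\,dw$$

satisfies

$$\sup_{\mathcal I}|G|\le2\epsilon^{1-\omega(1)},\qquad \sup|s|\le C\epsilon^{-\omega(1)}\{\log(1/\epsilon)\}^5.$$

*Proof.* We diagonalize the integral operator, choose $G$, and solve for $s$.

**Diagonalization.** In (S3), we may also write $\Xi=(A-xv)^2-(1-x^2)(1-v^2)$, which is positive on $[-1,1]^2$. Differentiation gives

$$\partial_x\partial_v\nu=\frac{B^2(A-xv)}{\Xi^{3/2}}=\frac1\pi\int_0^\pi\frac{B^2\,d\varphi}{\{A-xv-\sqrt{(1-x^2)(1-v^2)}\cos\varphi\}^2}.$$

Let $\ell_k$ be the Legendre polynomial of degree $k$. By the addition theorem for these polynomials, the average of $\ell_k\{xv+\sqrt{(1-x^2)(1-v^2)}\cos\varphi\}$ over $\varphi$ is $\ell_k(x)\ell_k(v)$. Expanding $(A-t)^{-2}$ in Legendre polynomials, we obtain

$$\frac12\int_{-1}^1\partial_x\partial_v\nu(x,v)\,\ell_k(v)\,dv=\sigma_k\ell_k(x),\qquad \sigma_k=\frac{B^2}2\int_{-1}^1\frac{\ell_k(t)}{(A-t)^2}\,dt. \tag{S7}$$

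Rodrigues' formula and $k$ integrations by parts give

$$\sigma_k=\frac{B^2(k+1)}2\int_{-1}^1\left\{\frac{1-t^2}{2(A-t)}\right\}^k\frac{dt}{(A-t)^2}.$$

The expression in braces is nonnegative and Lipschitz, and equals $r$ at $t=r$. For $k\ge1$, it is therefore at least $r\{1-1/(2k)\}$ on an interval of length $c/k$. Hence

$$\sigma_k\ge cR^{-k}. \tag{S8}$$

The covariance of $2\xi-1$ and $2D-1$ is $\nu-xv=4p\{q(p,w)-w\}$. It vanishes when $x=\pm1$ or $v=\pm1$. For $k\ge1$, (S7) is unchanged if $\nu$ is replaced by $\nu-xv$. Integrating by parts in $v$, and then integrating in $x$, yields

$$-\int_0^1 4p\{q(p,w)-w\}\,\ell_k'(2w-1)\,dw=\sigma_k\int_{-1}^x\ell_k(t)\,dt. \tag{S9}$$

**Choice of $G$.** With $K$ as in (5), put

$$G(p)=\frac{\Phi(p)^K+\Phi(p)^{-K}}{\Phi(1)^K+\Phi(1)^{-K}}.$$

The numerator has the limit $2\cos(K\vartheta)$ from both sides of $\mathcal I$. It extends holomorphically across the interior of $\mathcal I$ by Morera's theorem, and across the endpoints by boundedness. Thus $G$ is holomorphic on $\mathcal E_\Gamma$ and real on $[0,1]$. Also $G(1)=1$ and $\sup_{\mathcal I}|G|\le2\Phi(1)^{-K}\le2\epsilon^{1-\omega(1)}$.

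Recall that $\Phi$ extends across the boundary of $\mathcal E_\Gamma$. For a small fixed $c>0$, consider the ellipse in $x$ with foci $\pm1$ whose semi-axes sum to $R'=R(1+c/K)$. Inside it and off $\mathcal I$, we have $1\le|\Phi|\le\mu(1+C/K)$. The function

$$\Theta(x)=4p\{G(p)-1\}$$

is therefore holomorphic in this ellipse and bounded by $M=C\epsilon^{-\omega(1)}$. It vanishes at $x=\pm1$.

**Solving for $s$.** The Chebyshev coefficient of $\Theta$ of degree $l$ is at most $2M(R')^{-l}$ in absolute value (Trefethen, 2013, Theorem 8.1). Write $\Theta'=\sum_{k\ge1}\alpha_k\ell_k$; the constant term vanishes because $\Theta(1)=\Theta(-1)$. The derivative of the Chebyshev polynomial of degree $l$ has $L^1$ norm $2l$, and is orthogonal to $\ell_k$ when $l\le k$. Since $|\ell_k|\le1$,

$$|\alpha_k|\le2M(2k+1)\sum_{l>k}l(R')^{-l}\le CMk^2(R')^{-k}.$$

Set $s(w)=-\sum_{k\ge1}\alpha_k\ell_k'(2w-1)/\sigma_k$. Using $|\ell_k'|\le k^2$ and (S8), we find

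$$\sup|s|\le CM\sum_{k\ge1}k^4(1+c/K)^{-k}\le CMK^5.$$

All series converge uniformly. Summing (S9) gives $4p\int_0^1s(w)\{q(p,w)-w\}\,dw=\Theta(x)$, as required. ∎

We now prove the lower bound. Interchanging the treatment labels at visit $j$ replaces $P_j$ by $1-P_j$ and $U_j$ by $-U_j$, and preserves the assumptions. We may therefore label as $\bar1$ the regime that attains the minimum in (6).

**Step 1: scales.** Define $\epsilon_j$ by (7) for this regime, with $\epsilon=n^{-1/2}$. Then $\epsilon_0=n^{-\beta/2}$. For large $n$, apply Lemma S1 with $(\Gamma_j,\mathcal I_j,\epsilon_j)$ to obtain $q_j$, $s_j$ and $G_j$ with

$$\sup_{\mathcal I_j}|G_j|\le2\epsilon_j/\epsilon_{j-1},\qquad \sup|s_j|\le C(\log n)^5/\epsilon_{j-1}.$$

Let $\gamma_1=c\,\epsilon_0(\log n)^{-5}$ and $\gamma_{j+1}=\gamma_jG_j(Z_j)$. Then $|\gamma_j|\le2^J\gamma_1\epsilon_{j-1}/\epsilon_0$. For sufficiently small $c$,

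$$\gamma_1+\sum_{j=1}^J|\gamma_j|\sup|s_j|\le\frac12,\qquad |\gamma_{J+1}|\le\frac1{4\sqrt n}. \tag{S10}$$

**Step 2: potential outcomes.** Censor everyone at time $J$. Let $T_0$ be a standard exponential variable, independent of everything else. Under the null distribution, all $U_j$ are zero and $T(\bar d)=T_0$ for every regime. Thus $\psi=0$.

Under each alternative, draw $V\in\{-1,1\}$ with $E(V\mid X)=\gamma_1$, and put $\theta=\gamma_1/C_1$. Set $T(\bar d)=T_0$ unless $\bar d=\bar1$ and $T_0>J-1$. In that case, draw the censored residual lifetime after time $J-1$ from

$$Q^0+V(Q^\theta-Q^0)/\gamma_1. \tag{S11}$$

This is a probability distribution by (S1), and its average over $V$ is $Q^\theta$. Regime $\bar1$ therefore has hazard $e^\theta$ in the last interval, while all other hazards equal 1. Model (1) holds with $|\psi|=\theta$. Both terms of (2) tend to $e^{-2J}(e^2-1)/2$ as $n\to\infty$, so condition 3 holds for large $n$.

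**Step 3: treatment.** The alternatives are indexed by measurable functions $w_j=w_j(X)$ with values in $(0,1)$. After a subject has deviated from $\bar1$, set $U_j=0$. On $\mathcal R_j(\bar1)$, write $m_j=E(V\mid H_j)$. Draw $\xi_j\in\{0,1\}$ given $(V,H_j)$, using fresh randomness, so that

$$\Pr(\xi_j=1\mid H_j)=w_j,\qquad E(V\mid H_j,\xi_j)=m_j+\gamma_js_j(w_j)(\xi_j-w_j). \tag{S12}$$

Provided the last expression lies in $[-1,1]$, these equations define a joint distribution with the correct margin for $V$.

Put $U_j=\xi_j\log\Gamma_j$. Draw $Z_j$ independently, and draw $D_j$ from the logistic model with propensity score $Z_j$. Survival to the last visit is independent of $V$ and of the $\xi_j$. Hence, by induction, the mean of $V$ given the observed history through $D_j=1$ is

$$m_{j+1}=\gamma_1+\sum_{i\le j}\gamma_is_i(w_i)\{q_i(Z_i,w_i)-w_i\}. \tag{S13}$$

By (S10), the conditional mean in (S12) always lies in $[-1/2,1/2]$, so the construction is valid. Assumptions 1–5 hold by construction, and every alternative belongs to $\mathcal M$.

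The covariate, instruments, treatments and outcomes up to time $J-1$ have the same joint distribution as under the null. The only difference concerns the last interval for subjects who have followed $\bar1$. By (S11), their likelihood ratio is

$$1+m_{J+1}S_\theta,\qquad S_\theta=(dQ^\theta/dQ^0-1)/\gamma_1,\qquad |S_\theta|\le1.$$

If $w_1,\ldots,w_J$ are drawn uniformly, the average of $m_{J+1}$ in (S13) telescopes:

$$\gamma_1+\sum_{j=1}^J\gamma_j\{G_j(Z_j)-1\}=\gamma_{J+1}.$$

By (S10), the averaged distribution of one observation has $\chi^2$ divergence at most $1/(16n)$ from the null. The total variation distance between their $n$-fold products is at most $\frac12(e^{1/16}-1)^{1/2}<1/4$.

**Step 4: mixing over the covariate.** We use a device of Robins and Ritov (1997). Divide $(0,1)$ into $4n^2$ equal cells. Let $(w_1,\ldots,w_J)$ be constant on each cell, with independent uniform values across cells. This defines a prior on the alternatives.

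With probability at least $7/8$, the $n$ covariates fall in distinct cells. On this event, the prior mixture coincides with the product of the averaged distributions from Step 3. The mixture is therefore within total variation distance $1/4+1/8<1/2$ of the null.

All alternatives share one value of $\psi$, at distance $\theta$ from the null value. Le Cam's inequality shows that the maximum risk of any estimator is at least $\frac\theta2(1-\frac12)=c\,n^{-\beta/2}(\log n)^{-5}$. ∎

## S6 Proof of (9) and Corollary 1

In the variable $x$, the interval is $[-l,l]$. Consider the ellipse with foci $\pm l$ and semi-axes $l\cosh s$ and $l\sinh s$. If it contains the point 1, the Joukowski map shows that the harmonic measure of $[-l,l]$ at this point is $1-\operatorname{arcosh}(1/l)/s$.

For $s=\operatorname{arsinh}(B/l)$, the semi-axes are $\sqrt{B^2+l^2}\le A$ and $B$, so this ellipse lies inside $\mathcal E_\Gamma$. For $s=\operatorname{arcosh}(A/l)$, they are $A$ and $\sqrt{A^2-l^2}\ge B$, so it contains $\mathcal E_\Gamma$. The maximum principle gives (9). If the smaller ellipse does not contain 1, the lower bound is nonpositive and holds trivially.

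The lower bound tends to 1 as $l\to1$. Hence $\beta$ can be made arbitrarily close to 1, and Corollary 1 follows from Theorem 3. ∎

## S7 Proof of Theorem 5

Fix $d$ and condition on $X$. Define $e_d$ and $\rho_d$ using the distribution $F$ of $U_1(d)$. Assumption 6 gives

$$\Pr\{\mathcal D_d\mid X,Z,\bar U(d),O(d)\}=\prod_{j\le\lceil Y(d)\rceil}e_d\{P,U_j(d)\}. \tag{S14}$$

**(a)** By (S14), consistency and the independence of $Z$, the observed regression $E\{1(\mathcal D_d)\phi(Y,\Delta)\mid X,P=p\}$ equals

$$E\Big[\phi(O(d))\prod_{j\le\lceil Y(d)\rceil}e_d\{p,U_j(d)\}\ \Big|\ X\Big].$$

As in Section S1, this is real analytic on $(0,1)$ and tends to $E\{\phi(O(d))\mid X\}$ as $p\to d$. Assumption 2 and (2) give the result.

**(b)** By Theorem 2, the random function

$$h(z)=\rho_d\{z,U_1(d)\}\prod_{2\le j\le\lceil Y(d)\rceil}e_d\{z,U_j(d)\}$$

is holomorphic on $\mathcal E_\Gamma$, and $h(d)=1$.

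In the notation of Section S2, $\log(r|y(z)|)$ is subharmonic. It is at most 0 on $\mathcal E_\Gamma$ and at most $\log r$ on $\mathcal I$. The maximum principle gives $r|y(z)|\le r^{\omega(z)}$. On the curve $\mathcal C_K$ from Section S3, we thus have $|1+ty|\ge c/K$ for $|t|\le r$, and (S2) gives $|e_d|\le CK$. Hence $E\{|h(z)|\mid X\}\le CK^{J-1}$ on this curve. By (S4),

$$E\left|\int_{\mathcal I}\zeta_{d,\epsilon}(p)h(p)\,dp-1\right|\le C\epsilon^{\omega(d)}K^{J-1}.$$

For real $p\in(0,1)$,

$$|\partial_pe_d(p,u)|=\frac{e_1(p,u)e_0(p,u)}{\int e_1e_0\,dF}\le\Gamma,$$

because $|\partial_u\log(e_1e_0)|\le1$. The product in (S14) is therefore Lipschitz in $P$ with constant $J\Gamma$. The two replacements in Step 1 of Section S4 add at most $C\epsilon^{\omega(d)-1}\eta$ to the total variation bias. The weights are bounded by $C\epsilon^{\omega(d)-1}$, so (S6) proves the claim.

**(c)** Relabel treatment so that $\omega_*=\omega(1)$. Apply Lemma S1 once, with $\epsilon=n^{-1/2}$, and take $\gamma_1=c\,n^{-\omega_*/2}(\log n)^{-5}$. For small $c$, we have $\gamma_1(1+\sup|s|)\le1/2$ and $\gamma_1\sup_{\mathcal I}|G|\le1/(4\sqrt n)$.

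Construct the null distribution, $V$, the potential outcomes and $\xi_1$ as in Section S5. Given $X$, let $\xi_2,\ldots,\xi_J$ be Bernoulli variables with mean $w_1(X)$, independent of each other and of all the variables above. Put $U_j(0)=U_j(1)=\xi_j\log\Gamma$. At every visit, whatever the treatment history, assign treatment with probability $e_1(Z,\xi_j\log\Gamma)$. Assumption 6 and the range condition in (b) then hold.

Given $(X,Z)$, the later treatments are independent Bernoulli variables with mean $Z$, independent of $(V,D_1)$. They have the same distribution as under the null. For a subject who follows $\bar1$ into the last interval, the likelihood ratio averaged over $w_1$ is thus $1+\gamma_1G(Z)S_\theta$. For all other subjects it is 1. The divergence bound in Step 3 and the argument in Step 4 of Section S5 now apply unchanged. ∎
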